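\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Root system without the Hilbert transform]{Root System of a Perturbed Selfadjoint Operator: a Proof without the Hilbert Transform}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $T$ be a selfadjoint operator with an orthonormal basis of eigenvectors, $T\phi_k=t_k\phi_k$. Adduci and Mityagin proved that $T+B$ has an unconditional basis of root vectors if $t_{k+1}-t_k\geq \kappa k^{\alpha-1}$, $\|B\phi_k\|=o(k^{\alpha-1})$ and $\alpha>1/2$. We give a short proof in which Cauchy's inequality and Parseval's identity replace their estimates for weighted Hilbert transforms. It covers all $\alpha>0$ at once, and it also gives their theorem on clustered eigenvalues.
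\end{abstract}

\maketitle

\section{Statement of main results}

Throughout, $T$ is a selfadjoint operator in a Hilbert space $H$ with an orthonormal basis of eigenvectors $\{\phi_k\}_{k=1}^\infty$,
\[
T\phi_k=t_k\phi_k,\qquad t_1\leq t_2\leq\ldots,\qquad t_k\to\infty .
\]
We study $L=T+B$, where $B$ is a closed operator and $\dom B\supseteq\dom T$. The main hypothesis is that, for some $\kappa>0$ and $\alpha>0$,
\begin{equation}\label{hyp}
t_{k+1}-t_k\geq\kappa k^{\alpha-1}\quad\forall k\geq1,
\qquad \|B\phi_k\|=o(k^{\alpha-1}).
\end{equation}
Put $r_n=(\kappa/2)n^{\alpha-1}$ for $n\geq1$, $r_0=r_1$, and
\begin{equation}\label{rect}
\Pi_n=\{x+iy:\ t_n-r_{n-1}<x<t_n+r_n,\ |y|<r_n\},\quad n\geq1 .
\end{equation}
Let $a_n$ be the abscissa of the right side of $\Pi_n$, and let $Q_n^0$ be the orthogonal projection onto the span of those $\phi_k$ for which $t_k\in\Pi_n$. Given $\ell\in\mathbb N$ and $Y>0$, set
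\[
\Pi_0=\{x+iy:\ -Y<x<a_\ell,\ |y|<Y\},\qquad Q_0^0=\sum_{n=1}^{\ell}Q_n^0,
\]
and $\mathcal N=\{0,\ell+1,\ell+2,\ldots\}$. Finally, write $\Lambda_n=\partial\Pi_n$ and, whenever these operators exist,
\[
R^0(z)=(z-T)^{-1},\quad R(z)=(z-L)^{-1},\quad
Q_n=\frac1{2\pi i}\int_{\Lambda_n}R(z)\,dz .
\]

\begin{proposition}\label{loc}
Under \eqref{hyp}, $L$ has compact resolvent. If first $\ell$ and then $Y$ are chosen large enough, then
\begin{equation}\label{local}
\Sp L\subset\bigcup_{n\in\mathcal N}\Pi_n
\qquad\text{and}\qquad
\rank Q_n=\rank Q_n^0\quad\forall n\in\mathcal N .
\end{equation}
\end{proposition}

\begin{theorem}\label{main}
Assume \eqref{hyp}, and take any $\ell$ and $Y$ for which \eqref{local} holds. Then there is a bounded, boundedly invertible operator $W$, with $W-I$ compact, such that
\[
WQ_nW^{-1}=Q_n^0\qquad\forall n\in\mathcal N .
\]
In particular, the projections $Q_n$, $n\in\mathcal N$, form a Riesz system.
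\end{theorem}

Thus for $n>\ell$ the rectangle $\Pi_n$ contains exactly one eigenvalue of $L$. It is algebraically simple, with eigenvector $W^{-1}\phi_n$. These eigenvectors, together with a Jordan basis for $L$ in the $\ell$-dimensional space $Q_0H$, form a Riesz basis, hence an unconditional basis, of $H$.

For $\alpha>1/2$, $\alpha\neq1$, this is the main result of Adduci and Mityagin \cite[Thm.~6]{AM}, where $Q_0$ is called $U_\ell$; on the choice of $\ell$ and $Y$ see Section~\ref{const}. For $\alpha=1$ see \cite{AM0}. Those proofs depend on the boundedness of the discrete Hilbert transform and of its weighted, shifted and vector-valued versions \cite[Lemmas~13, 15, 16]{AM}. Here the only series to be estimated is the positive one that is needed anyway to locate the spectrum. Lemma~\ref{major} below turns its smallness into the basis property.

The same proof applies to clustered eigenvalues. Suppose that, for some $p\in\mathbb N$ and $d>0$,
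\begin{equation}\label{hyp2}
t_{k+p}-t_k>d\quad\forall k\geq1,\qquad \|B\phi_k\|\to0 .
\end{equation}
Cut the sequence $\{t_k\}$ at every gap of length at least $d/p$. Call the resulting groups $\tau_1,\tau_2,\ldots$ and put
\begin{equation}\label{rect2}
\Pi_n=\Big\{x+iy:\ \min\tau_n-\frac d{2p}<x<\max\tau_n+\frac d{2p},\ |y|<\frac d{2p}\Big\}.
\end{equation}

\begin{theorem}\label{cluster}
Proposition~\ref{loc} and Theorem~\ref{main} remain true with \eqref{hyp2}, \eqref{rect2} in place of \eqref{hyp}, \eqref{rect}. In this case $\rank Q_n\leq p$ for $n>\ell$.
\end{theorem}

This recovers \cite[Thm.~3]{AM}. A closely related result was obtained earlier, by another method, by Shkalikov \cite{Sh1}; see also his survey \cite{Sh2}.

Mityagin and Siegl \cite{MS1,MS2,MS3} have avoided the Hilbert transform under a different hypothesis, $|\langle B\phi_j,\phi_k\rangle|\leq\omega_j\omega_k$. Their results admit form perturbations and, in \cite{MS2,MS3}, every $\alpha>0$. However, their assumptions entail $\sum\omega_k^2/t_k<\infty$, which \eqref{hyp} does not provide: take $t_k=k^\alpha$ and $B\phi_k=k^{\alpha-1}\phi_k/\log(k+1)$.

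Several ingredients below are known. The spectrum is located by the standard method, used also in \cite{AM}. The operator $\sum Q_n^0Q_n$ and the way it is inverted come from Kato's lemma \cite{K1}, \cite[Lemma~V.4.17a]{K2} and the Bari--Markus theorem. The resolvent series is estimated term by term, in other ways, in \cite{DM,MS2}. Inequality \eqref{CS} is the usual proof of the classical bound for a Schur product of matrices by row and column norms \cite[Sec.~5.5]{HJ}. What appears to be new is to iterate this inequality, which gives a majorant for the whole resolvent series that does not depend on $z$.

\section{Technical preliminaries}

For $f\in H$ write $f_k=\langle f,\phi_k\rangle$, and let $|f|$ denote the sequence $(|f_k|)$. Inequalities between sequences are meant coordinatewise. Put
\[
b_k=\|B\phi_k\|,\qquad
\sigma(z)=\Big(\sum_{k=1}^\infty\frac{b_k^2}{|z-t_k|^2}\Big)^{1/2},\quad z\notin\Sp T .
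\]
The operator $K(z)=BR^0(z)$ is bounded by the closed graph theorem.

\begin{lemma}\label{major}
Let $E=\{z\notin\Sp T:\sigma(z)\leq1/2\}$. If $z\in E$, then $\|K(z)\|\leq1/2$, $z\notin\Sp L$, and
\begin{equation}\label{neumann}
R(z)=R^0(z)\sum_{j=0}^\infty K(z)^j .
\end{equation}
Moreover, for each $f\in H$ there is a nonnegative sequence $g\in\ell^2$ with $\|g\|\leq2\|f\|$ such that
\begin{equation}\label{key}
\big|\langle (R(z)-R^0(z))f,\phi_m\rangle\big|\leq\frac{\sigma(z)\,g_m}{|z-t_m|}
\qquad\forall z\in E,\ \forall m\geq1 .
\end{equation}
\end{lemma}

\begin{proof}
Write $B\phi_k=b_ku_k$ with $\|u_k\|=1$. For a nonnegative sequence $\xi\in\ell^2$ define
\[
(M\xi)_m=\Big(\sum_k\xi_k^2\,|\langle u_k,\phi_m\rangle|^2\Big)^{1/2}.
\]
The map $M$ is order preserving and positively homogeneous, and it does not involve $z$. By Parseval's identity, $\|M\xi\|=\|\xi\|$. By Cauchy's inequality,
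\begin{equation}\label{CS}
|\langle K(z)f,\phi_m\rangle|
=\Big|\sum_k\frac{b_k}{z-t_k}\cdot f_k\langle u_k,\phi_m\rangle\Big|
\leq\sigma(z)\,(M|f|)_m .
\end{equation}
Hence $\|K(z)\|\leq\sigma(z)\leq 1/2$ on $E$, and \eqref{neumann} follows from the identity $z-L=(I-K(z))(z-T)$.

By induction, \eqref{CS} gives $|K(z)^jf|\leq\sigma(z)^jM^j|f|$. So for $z\in E$,
\[
\sum_{j=1}^\infty|K(z)^jf|\leq\sigma(z)\,g,
\qquad\text{where}\quad g=\sum_{j=1}^\infty2^{1-j}M^j|f| .
\]
Each $M^j|f|$ has norm $\|f\|$, so $\|g\|\leq2\|f\|$. Since $R^0(z)$ divides the $m$th coordinate by $z-t_m$, \eqref{key} now follows from \eqref{neumann}.
\end{proof}

Put $q=2^{-|\alpha-1|}$, so that
\begin{equation}\label{doubling}
q\leq(j/k)^{\alpha-1}\leq1/q\qquad\text{if}\quad k/2\leq j\leq2k .
\end{equation}
The next lemma concerns only the numerical sequences $\{t_k\}$ and $\{b_k\}$.

\begin{lemma}\label{small}
Let $t_{k+1}-t_k\geq\kappa k^{\alpha-1}$ for all $k$, let $b_k=o(k^{\alpha-1})$, and let $\delta>0$. Then $\sigma(z)\to0$ as $z\to\infty$ in the set
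\[
\Omega=\{z:\ |z-t_k|\geq\delta k^{\alpha-1}\ \ \forall k\}.
\]
\end{lemma}

\begin{proof}
Let $t_n$ be a point of the sequence nearest to $z\in\Omega$, and let $k\neq n$. Among the gaps $(t_j,t_{j+1})$ between $t_k$ and $t_n$, at least $\frac12\min(|n-k|,k)$ have $k/2\leq j\leq2k$. Indeed, their number is $\min(n-k,k+1)$ if $n>k$, and $\min(k-n,\lfloor k/2\rfloor)\geq(k-n)/2$ if $n<k$. By \eqref{doubling},
\[
|z-t_k|\geq\tfrac12|t_n-t_k|\geq\tfrac14\,q\kappa\,k^{\alpha-1}\min(|n-k|,k).
\]
Therefore
\[
\sum_k\frac{k^{2\alpha-2}}{|z-t_k|^2}
\leq\frac1{\delta^2}+\frac{16}{q^2\kappa^2}\sum_{k\neq n}\Big(\frac1{(n-k)^2}+\frac1{k^2}\Big)
\leq\frac1{\delta^2}+\frac{8\pi^2}{q^2\kappa^2}=:A ,
\]
and for every $N$,
\begin{equation}\label{split}
\sigma(z)^2\leq\sum_{k\leq N}\frac{b_k^2}{|z-t_k|^2}+A\sup_{k>N}\,(k^{1-\alpha}b_k)^2 .
\end{equation}
Let $z\to\infty$ and then $N\to\infty$.
\end{proof}

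In the next two sections, \eqref{hyp} and \eqref{rect} are used only through the following three properties of the open rectangles $\Pi_n$, $n\geq1$.
\begin{enumerate}
\item[(a)] They cover $\Sp T$, $\Pi_{n+1}\subset\{\operatorname{Re}z>a_n\}$, and $a_n\to\infty$.
\item[(b)] There is $C\geq1$ such that
$\displaystyle\frac1{2\pi}\int_{\Lambda_n}\frac{|dz|}{|z-t_m|}\leq C$ whenever $t_m\in\Pi_n$.
\item[(c)] $\sigma(z)\to0$ as $z\to\infty$ outside $\bigcup_{n\geq1}\Pi_n$.
\end{enumerate}
Property (a) holds because $t_{n+1}-t_n\geq2r_n$. By \eqref{doubling}, $\Pi_n$ contains the disc $|z-t_n|<qr_n$ and has perimeter at most $8r_n/q$. This gives (b) with $C=4/(\pi q^2)$, and it gives (c) by Lemma~\ref{small} with $\delta=q\kappa/2$.

\section{Proof of Proposition \ref{loc}}

\begin{proof}
By (c), there is $\rho>0$ such that $E$ contains every $z\notin\bigcup_{n\geq1}\Pi_n$ with $|z|\geq\rho$. Take $\ell$ with $a_\ell\geq\rho$, and then $Y\geq\rho$ so large that $\Pi_0$ contains $\Pi_1,\ldots,\Pi_\ell$. Then $E$ contains the complement of $\bigcup_{n\in\mathcal N}\Pi_n$. By Lemma~\ref{major} this proves the inclusion in \eqref{local}. By \eqref{neumann}, $R(z)$ is compact along with $R^0(z)$.

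The rectangles $\Pi_n$, $n\in\mathcal N$, are open and disjoint, so their boundaries lie in $E$. For $0\leq s\leq1$, the Riesz projection of $T+sB$ associated with $\Pi_n$ is
\[
\frac1{2\pi i}\int_{\Lambda_n}R^0(z)(I-sK(z))^{-1}\,dz .
\]
It is norm continuous in $s$, and it equals $Q_n^0$ at $s=0$ and $Q_n$ at $s=1$. Projections at distance less than $1$ have equal rank, so $\rank Q_n=\rank Q_n^0$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}
By (a) and (c),
\[
\varepsilon_N:=\sup\{\sigma(z):\ z\in\Lambda_n,\ n>N\}\to0\qquad\text{as }N\to\infty .
\]
Consider any $N\geq\ell$ with $2C\varepsilon_N<1$; then $\Lambda_n\subset E$ for $n>N$. Given $f\in H$, integrate \eqref{key} over $\Lambda_n$ and use (b):
\[
|\langle(Q_n-Q_n^0)f,\phi_m\rangle|\leq C\varepsilon_N\,g_m
\qquad\text{if } n>N \text{ and } t_m\in\Pi_n .
\]
Each $m$ occurs for at most one $n$. Squaring and adding, we get
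\begin{equation}\label{tail}
\sum_{n>N}\|Q_n^0(Q_n-Q_n^0)f\|^2\leq(2C\varepsilon_N)^2\|f\|^2 .
\end{equation}
The vectors on the left are mutually orthogonal. So the series
\[
D_N=\sum_{n>N}(Q_n^0Q_n-Q_n^0)
\]
converges strongly, and $\|D_N\|\leq2C\varepsilon_N$.

Fix one such $N$. For each $n\in\mathcal N$ we choose a linear map $J_n$ of $Q_nH$ onto $Q_n^0H$. For $n\leq N$ take any such map; one exists by \eqref{local}. For $n>N$ take the restriction of $Q_n^0$. It is onto, because $\|Q_n^0Q_n-Q_n^0\|<1$ by \eqref{tail}, so that $Q_n^0Q_n$ is invertible on $Q_n^0H$. Define
\[
W=\sum_{n\in\mathcal N}J_nQ_n .
\]
This series converges strongly, as do $D_N$ and $\sum_{n\in\mathcal N}Q_n^0=I$. For every $N'\geq N$ the operator $W-I-D_{N'}$ has finite rank, and $\|D_{N'}\|\to0$. Hence $W-I$ is compact.

Riesz projections for disjoint parts of a spectrum annihilate each other, so
\begin{equation}\label{inter}
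WQ_n=J_nQ_n=Q_n^0W\qquad\forall n\in\mathcal N .
\end{equation}
In particular, the range of $W$ contains every $Q_n^0H$ and is therefore dense. By the Fredholm alternative, a compact perturbation of $I$ with dense range has a bounded inverse. Now \eqref{inter} is the assertion of the theorem.
\end{proof}

\section{Proof of Theorem \ref{cluster}}

\begin{proof}
A group $\tau_n$ has at most $p$ terms, since $p$ consecutive gaps shorter than $d/p$ would contradict \eqref{hyp2}. So $\rank Q_n^0\leq p$ for $n\geq1$, and it remains to check (a)--(c) for the rectangles \eqref{rect2}.

Property (a) holds by construction. The sides of $\Pi_n$ have length at most $d$, and $\Pi_n$ contains the open disc of radius $d/(2p)$ about each point of $\tau_n$. This gives (b) with $C=4p/\pi$. For (c), split the series $\sigma(z)^2$ into $p$ parts according to the residue of $k$ modulo $p$, and apply Lemma~\ref{small} to each part with $\alpha=1$, $\kappa=d$ and $\delta=d/(2p)$.
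\end{proof}

\section{Further remarks}

\subsection{}
The proof in \cite{AM} also passes through an inequality like \eqref{tail}. There the factor $Q_n^0$ is dropped and $R(z)$ is estimated by its norm, which leaves the sum $\sum_n\|BR^0(z_n)f\|^2$ with $z_n\in\Lambda_n$. This is where the Hilbert transform enters. It is also the source of the restriction on $\alpha$: the sum diverges if $t_n=n^\alpha$, $\alpha\leq1/2$, $f=\phi_1$ and $B\phi_1\neq0$. If $Q_n^0$ is kept, only the $n$th coordinate matters on $\Lambda_n$, and \eqref{key} is enough.

\subsection{}
It is remarked in \cite[Sec.~7.1]{AM} that $c=\limsup k^{1-\alpha}\|B\phi_k\|$ need only be small. The argument above shows that
\[
c\leq\frac{\kappa q^3}{30}=\frac{\kappa}{30}\,8^{-|\alpha-1|}
\]
suffices for Proposition~\ref{loc} and Theorem~\ref{main}, apart from the compactness of $W-I$. Indeed, for $\delta=q\kappa/2$ we have $\sqrt A<10/(q\kappa)$, so by \eqref{split} the upper limit of $\sigma$ in (c) is at most $q^2/3$. This is less than $1/2$, and $2Cq^2/3=8/(3\pi)<1$. For large $N$, the operator $W$ is then a finite rank perturbation of the invertible operator $I+D_N$, and the Fredholm alternative still applies.

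\subsection{}\label{const}
In \cite{AM} the parameters $\ell$ and $Y$ are prescribed explicitly. Theorem~\ref{main} applies to every pair for which the localization \eqref{local} holds. We let $Y$ be large because the value printed in the arXiv version can be too small for this. For $\alpha=2$ it is less than $\sqrt8\,\sup_k\|B\phi_k\|/k$. So if $t_k=k^2$, $\kappa=1$ and $Bf=3i\langle f,\phi_3\rangle\phi_3$, the eigenvalue $9+3i$ lies in none of the rectangles.

\end{document}
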